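\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{exa}{Example}
\newtheorem*{rem}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\bb}{\overline{\beta}}
\newcommand{\qb}{\overline{q}}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\fpart}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator{\ord}{ord}

\title{A short computation of the jumping numbers\\ of a unibranch curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the J\"arvilehto--Naie formula for the jumping
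numbers of a unibranch curve on a smooth surface. It rests on one
filtration and one $2\times2$ matrix, and it also yields the
multiplicities of the jumping numbers.
\end{abstract}

Let $C$ be a curve on a smooth complex surface and let $P$ be a singular
point of $C$. The multiplier ideals $\Jj(\xi C)_P$ shrink as $\xi$ grows,
and the values of $\xi$ where they change are the jumping numbers of $C$
at $P$. By periodicity, only those smaller than $1$ need to be found
(see \cite{ELSV}).

Suppose that $C$ is \emph{unibranch}, that is, analytically irreducible,
at $P$. The orders of functions along $C$ form a semigroup $S(C)$. Write
$m_1=\bb_0$ for its smallest positive element. As long as $m_j>1$, write
$\bb_j$ for the smallest element of $S(C)\smallsetminus m_j\ZZ$ and put
$m_{j+1}=\gcd(m_j,\bb_j)$; the process ends with $m_{g+1}=1$. Our purpose
is to give a simple proof of the main theorem of Naie's paper \cite{Na}:
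\begin{equation}\label{eq:main}
  \{\text{jumping numbers}<1\}=
  \bigcup_{j=1}^g\frac{1}{[m_j,\bb_j]}\,
  R^{m_{j+1}}\bigg(\frac{m_j}{m_{j+1}},\frac{\bb_j}{m_{j+1}}\bigg).
\end{equation}
The brackets stand for the least common multiple, and
\[
  R^m(p,q)=\{kpq+ap+bq \mid k,a,b\in\ZZ,\ 0\leq k<m,\ a,b\geq1,\ ap+bq<pq\}.
\]

The proof has two ingredients. First, we root the dual tree of the
resolution at the strict transform of $C$, and pass from a multiplier
ideal to the preceding one by adding exceptional curves one at a time,
moving away from the root. In this order no $H^1$ appears, so the
contributions of the curves add up, and a curve at which the tree does
not fork contributes nothing (Proposition~\ref{p:tree}). Second, we
arrange the numerical data at an infinitely near point in a $2\times2$
matrix on which a blow-up acts by adding one column to the other. The two
rows and the determinant give all that is needed about the forks
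(Lemma~\ref{l:matrix}). These two steps replace, respectively, the study
of chains of exceptional curves in \cite[\S4]{Na}, and the four lemmas on
coefficients and the ensuing case analysis in \cite[\S2]{Na}. Beyond
basic facts on curves and blow-ups, we use only local vanishing, and the
filtration reproves even that.

The resolution is constructed in \S\ref{s:prelim}, and the jumping numbers
are read from it in \S\ref{s:jumping}. In \S\ref{s:semigroup} the result
is translated into formula (\ref{eq:main}) and into Naie's equivalent
statement about Enriques trees. Proposition~\ref{p:tree} is proved in
\S\ref{s:tree}.

The formula was obtained by J\"arvilehto \cite{Ja} from the theory of
complete ideals, an approach extended in \cite{HJ}. Tucker \cite{Tu}
relates the jumping numbers of a branch to those of its approximate
roots, and \cite{Zh,GGGR} describe them through monomial generators of the
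multiplier ideals. Formula (\ref{eq:main}) also follows from Saito's
computation of the Hodge spectrum \cite{Sa} combined with a theorem of
Budur \cite{Bu}. That route gives the multiplicities as well, for which
see also \cite{GM}. The argument below needs no theory of complete ideals,
approximate roots, continued fractions or Hodge theory.

Several of its ideas come from earlier work. The exact sequence attached
to one exceptional curve is that of Smith and Thompson \cite{ST}, and
adding curves one by one is a device familiar from Laufer's computation
sequences \cite{Lau}. The closest result to Proposition~\ref{p:tree} is
the multiplicity formula of Alberich-Carrami\~nana, \`Alvarez Montaner,
Dachs-Cadefau and Gonz\'alez-Alonso \cite[\S4]{AADG}. We compute degrees
by fractional parts as they do, and our formula can be viewed as a
regrouping of theirs into non-negative terms; compare also \cite{LS}. The
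conclusion of Lemma~\ref{l:matrix} is known, and is derived from continued
fractions in \cite[\S3]{Sa}. Lemma~\ref{l:arith} is a symmetric form of
\cite[Proposition~2.4]{Na}. The interpretation of the $\bb_j$ as
intersection numbers is classical (see \cite{Wa}). None of these results
is assumed here.

\section{Notation and preliminaries}\label{s:prelim}

From now on $C$ is singular and unibranch at the point $P$ of the smooth
surface $X$, and we work with analytic germs at $P$. The fractional part
of a number or of a divisor is $\fpart{z}=z-\floor{z}$.

\subsection{The log resolution and its dual tree}\label{ss:resolution}

Every strict transform of $C$ is denoted by $\Ct$. It has a single point
over $P$, which will be the centre of the next blow-up. All these curves
have the same normalization, and $\ord$ is the order of vanishing with
respect to a parameter $t$ on it.

At each centre we shall have coordinates $(x,y)$ in which the total
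transform of $C$ is
\[
  \Ct+A\,\{x=0\}+B\,\{y=0\},
\]
an axis being exceptional exactly when its coefficient is positive. With
$u=\ord x$ and $v=\ord y$, we call $(u,v;A,B)$ the \emph{state}. The
multiplicity of $\Ct$ is $\min(u,v)$, so the blow-up creates a curve with
coefficient $A+B+\min(u,v)$. At the next centre we use the coordinates
$(x,y/x)$ if $u<v$, and $(x/y,y)$ if $u>v$. Thus
\begin{equation}\label{eq:step}
  (u,v;A,B)\longmapsto
  \begin{cases}
    (u,\,v-u;\ A+B+u,\,B) & \text{if } u<v,\\
    (u-v,\,v;\ A,\,A+B+v) & \text{if } u>v.
  \end{cases}
\end{equation}

We group the blow-ups into \emph{rounds}. The construction defines
integers $m_j$ and $g$, which will be identified in \S\ref{s:semigroup}
with those of the introduction. To begin, let $m_1$ be the multiplicity of
$C$, let $x$ be a coordinate of order $m_1$, and set $N_0=0$.

Suppose that the total transform is locally $\Ct+N_{j-1}\{x=0\}$, with
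$\ord x=m_j>1$. Choose $t$ so that $x=t^{m_j}$, and choose a second
coordinate $y$. The parametrization is injective, so some exponent of the
series $y(t)$ is not a multiple of $m_j$. After subtracting a polynomial
in $x$ from $y$, we may assume that
\[
  v_j=\ord y \quad\text{is not a multiple of } m_j.
\]
The $j$th round starts from the state $(m_j,v_j;N_{j-1},0)$ and repeats
(\ref{eq:step}) until $u=v$. This is Euclid's algorithm by subtraction, so
it reaches a state
\[
  (m_{j+1},m_{j+1};A_j,B_j),\qquad m_{j+1}=\gcd(m_j,v_j)<m_j.
\]
One more blow-up closes the round. It creates a curve $F_j$ with
coefficient
\begin{equation}\label{eq:N}
  N_j=A_j+B_j+m_{j+1}.
\end{equation}
Since $\ord(y/x)=0$, the curve $\Ct$ meets $F_j$ away from the strict
transforms of the two axes. There $x$ is an equation of $F_j$, the total
transform is $\Ct+N_j\{x=0\}$, and $\ord x=m_{j+1}$, so the construction
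can be repeated. After $g$ rounds, say, we have $m_{g+1}=1$. Then $\Ct$ is
smooth and transverse to $F_g$, and we have obtained a log resolution
$\mu:Y\to X$.

Write $e(E)$ for the coefficient of a component $E$ in $\mu^*C$. The dual
graph of $\mu^*C$ is a tree, and \emph{we take $\Ct$ as its root}. The
neighbour of an exceptional curve in the direction of the root is its
\emph{parent}. Its other neighbours are its \emph{children}.

\begin{lem}\label{l:shape}
The curve $F_j$ has exactly two children, and their coefficients are $A_j$
and $B_j$. Any other exceptional curve has at most one child.
\end{lem}

\begin{proof}
Each centre of the $j$th round is a node of the total transform of the
cross $\{xy=0\}$ from which the round starts. Hence the curves created in
the round form a chain, attached by one end to $F_{j-1}$ if $j>1$. The
only later attachment to this chain is made at $F_j$: it is the next chain
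or, if $j=g$, the root. So the curves of the chain other than $F_j$ have at
most two neighbours, and the children of $F_j$ are the exceptional axes at
the last centre of the round.

Both of these axes are exceptional. Indeed, $B_j>0$ because $m_j\nmid v_j$
forces a step with $u>v$. Also $A_j\geq N_{j-1}>0$ for $j>1$, and $A_1>0$
because $m_1<v_1$.
\end{proof}

\subsection{Multiplier ideals and multiplicities}

Let $K_\mu$ be the relative canonical divisor. The multiplier ideal of
$\xi C$ is $\Jj(\xi C)=\mu_*\Oo_Y(K_\mu-\floor{\xi\mu^*C})$. For a rational
number $0<\xi<1$ and a small $\varepsilon>0$, set
\[
  d(\xi)=\dim\ \Jj((\xi-\varepsilon)C)_P\big/\Jj(\xi C)_P.
\]
Then $\xi$ is a jumping number when $d(\xi)>0$, and $d(\xi)$ is called its
\emph{multiplicity}. The local vanishing theorem
\cite[Theorem~9.4.1]{La} gives
\begin{equation}\label{eq:vanishing}
  R^1\mu_*\Oo_Y(K_\mu-\floor{\xi\mu^*C})=0.
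\end{equation}
A direct proof is included at the end of \S\ref{s:tree}.

\section{Jumping numbers in terms of the resolution}\label{s:jumping}

For $1\leq j\leq g$, set $\gamma_j=N_{j-1}+v_j$.

\begin{thm}\label{th:resolution}
For any rational number $0<\xi<1$, the multiplicity $d(\xi)$ is the number
of indices $j$ such that
\[
  \xi\in\frac{1}{[m_j,\gamma_j]}\,
  R^{m_{j+1}}\bigg(\frac{m_j}{m_{j+1}},\frac{\gamma_j}{m_{j+1}}\bigg).
\]
\end{thm}

The sets $R^m(p,q)$ enter through the following elementary fact.

\begin{lem}\label{l:arith}
Let $N=mpq$, where $m,p,q$ are positive integers and $\gcd(p,q)=1$. Let
$A$ and $B$ be integers with $mp\mid A$, $mq\mid B$ and $A+B+m=N$. Then,
for any integer $0<n<N$,
\[
  \fpart{\frac{nA}{N}}+\fpart{\frac{nB}{N}}\geq1
  \quad\Longleftrightarrow\quad n\in R^m(p,q).
\]
\end{lem}

\begin{proof}
By the divisibility assumptions, the two fractional parts can be written
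as $1-a/q$ and $1-b/p$, with integers $1\leq a\leq q$ and $1\leq b\leq p$.
The inequality becomes $ap+bq\leq pq$. Equality is impossible, as it would
force $a=q$ and $b=0$. Multiplying $A+B+m=N$ by $n/N$ and reducing modulo
$\ZZ$, we find
\[
  n\equiv ap+bq \pmod{pq}.
\]
If $ap+bq<pq$, this number is the remainder of $n$ modulo $pq$, and so
$n\in R^m(p,q)$. Conversely, suppose that the remainder is $a'p+b'q$ with
$a',b'\geq1$. Then $a'<q$ and $b'<p$. The congruence, read modulo $q$ and
modulo $p$, gives $a'=a$ and $b'=b$. Hence $ap+bq<pq$.
\end{proof}

The next statement expresses $d(\xi)$ on the rooted tree. Its proof is
postponed to \S\ref{s:tree}.

\begin{pro}\label{p:tree}
For any rational number $0<\xi<1$,
\[
  d(\xi)=\sum_{E}\
  \bigg\lfloor\sum_{E'\text{ child of }E}\fpart{\xi e(E')}\bigg\rfloor,
\]
where $E$ runs over the exceptional curves with $\xi e(E)\in\ZZ$.
\end{pro}

It remains to check that the curves $F_j$ satisfy the hypotheses of
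Lemma~\ref{l:arith}.

\begin{lem}\label{l:matrix}
For $1\leq j\leq g$ we have $\gcd(m_j,\gamma_j)=m_{j+1}$ and
\[
  m_j\mid A_j,\qquad \gamma_j\mid B_j,\qquad N_j=[m_j,\gamma_j].
\]
\end{lem}

\begin{proof}
We argue by induction on $j$. The integer $m_j$ divides $N_{j-1}$, which
is either $0$ or $[m_{j-1},\gamma_{j-1}]$. Therefore
$\gcd(m_j,\gamma_j)=\gcd(m_j,v_j)=m_{j+1}$. To a state $(u,v;A,B)$ attach
the matrix
\[
  \begin{pmatrix} A+v & B\\ A & B+u \end{pmatrix}.
\]
The first rule in (\ref{eq:step}) adds the second column to the first, and
the second rule adds the first column to the second. So the $j$th round
transforms
\[
  \begin{pmatrix} \gamma_j & 0\\ N_{j-1} & m_j \end{pmatrix}
  \qquad\text{into}\qquad
  \begin{pmatrix} A_j+m_{j+1} & B_j\\ A_j & B_j+m_{j+1} \end{pmatrix}
\]
by column additions. The first row stays divisible by $\gamma_j$, and the
second by $m_j$. The determinant is unchanged, which by (\ref{eq:N}) means
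that $m_j\gamma_j=m_{j+1}N_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:resolution}]
In Proposition~\ref{p:tree}, a curve with at most one child contributes
$0$, and a curve with two children contributes $0$ or $1$. By
Lemma~\ref{l:shape}, $d(\xi)$ is thus the number of indices $j$ for which
\[
  \xi N_j\in\ZZ \quad\text{and}\quad \fpart{\xi A_j}+\fpart{\xi B_j}\geq1.
\]
Put $m=m_{j+1}$, $p=m_j/m$ and $q=\gamma_j/m$. By Lemma~\ref{l:matrix} and
(\ref{eq:N}), Lemma~\ref{l:arith} applies to $N_j$, $A_j$ and $B_j$. It
turns the condition into $\xi N_j\in R^m(p,q)$, and
$N_j=[m_j,\gamma_j]$.
\end{proof}

\begin{exa}
For the branch $(t^4,t^6+t^7)$, the two rounds run through the states
\[
  (4,6;0,0)\mapsto(4,2;4,0)\mapsto(2,2;4,6)
  \quad\text{and}\quad
  (2,1;12,0)\mapsto(1,1;12,13).
\]
Hence $(\gamma_1,N_1)=(6,12)$ and $(\gamma_2,N_2)=(13,26)$. The jumping
numbers below $1$ are $5/12$ and $11/12$, which come from $F_1$, and
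$15/26,17/26,\ldots,25/26$, which come from $F_2$.
\end{exa}

\section{Reformulation in terms of the semigroup and of the Enriques tree}
\label{s:semigroup}

We can now prove the main result, which contains
\cite[Theorem~3.1]{Na}.

\begin{thm}\label{th:main}
The jumping numbers less than $1$ of a curve $C$ unibranch at $P$ are given
by {\rm(\ref{eq:main})}. The multiplicity of each of them is the number of
sets in the union that contain it.
\end{thm}

\begin{proof}
The multiplicity $m_1$ is the smallest positive element of $S(C)$, and
$m_{j+1}=\gcd(m_j,\gamma_j)$. In view of Theorem~\ref{th:resolution}, it is
enough to show that $\gamma_j$ is the smallest element of
$S(C)\smallsetminus m_j\ZZ$. Factoring functions into irreducibles, we see
that this smallest element is an intersection number $H\cdot C$, where
$H\neq C$ is a branch through $P$.

Consider any branch $H\neq C$ with $m_j\nmid H\cdot C$. Perform the first
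$j-1$ rounds, and let $(x,y)$ be the coordinates with which the $j$th round
starts. The strict transform $\Ht$ passes through their origin. Otherwise
an equation of $H$ would pull back to a unit times a power of $x$, and its
order $H\cdot C$ would be a multiple of $m_j$. We may therefore compute
$H\cdot C$ by restricting the pulled-back equation of $C$ to $\Ht$:
\[
  H\cdot C=N_{j-1}\,\big(\Ht\cdot\{x=0\}\big)+\Ht\cdot\Ct.
\]
The first term is at least $N_{j-1}$ and is a multiple of $m_j$, so the
second is not a multiple of $m_j$. The second term is the order of an
equation $h_0(x)+y\,h_1(x,y)$ of $\Ht$. If it were smaller than
$v_j=\ord y$, it would equal $\ord h_0(x)$, a multiple of $m_j$. Hence
$H\cdot C\geq N_{j-1}+v_j=\gamma_j$.

Finally, for the image $H$ of $\{y=0\}$ in $X$, the displayed formula gives
$H\cdot C=\gamma_j$, which is not a multiple of $m_j$.
\end{proof}

For completeness we also deduce the second form of the result,
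\cite[Theorem~2.3]{Na}. The Enriques tree of $C$ records the centres of the
minimal log resolution and the exceptional curves on which each centre
lies. For coprime integers $2\leq p<q$, the tree of $y^p=x^q$ is denoted by
$T_{p,q}$. The tree $T\#T'$ is obtained by gluing the root of $T'$ to the
last vertex of $T$.

\begin{cor}
Suppose that the Enriques tree of $C$ is
$T_{p_1,q_1}\#\cdots\#T_{p_g,q_g}$. Define $\qb_1=q_1$ and
$\qb_j=p_{j-1}p_j\qb_{j-1}-p_j+q_j$ for $j\geq2$. Then $m_j=p_j\cdots p_g$,
and the jumping numbers less than $1$ form the set
\[
  \bigcup_{j=1}^g\frac{1}{m_j\qb_j}\,R^{m_{j+1}}(p_j,\qb_j).
\]
\end{cor}

\begin{proof}
The resolution $\mu$ is minimal. Indeed, at each centre other than $P$,
either both axes are exceptional, or $B=0$ and $\Ct$ meets the exceptional
curve $\{x=0\}$ with multiplicity $m_j>1$.

The succession of steps in a round depends only on the initial ratio
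$v/u$, and $y^p=x^q$ is resolved in one round starting from $(u,v)=(p,q)$.
So the first round has the tree $T_{p,q}$ with $(m_1,v_1)=m_2(p,q)$. For
$j\geq2$, the $j$th round starts with $(u,v)=(m_j,v_j)$ and with $\{x=0\}$
as its only exceptional axis. A first round starting from $(m_j,m_j+v_j)$
is in the same position after one blow-up. Hence the centres of the $j$th
round, preceded by the last centre of the previous one, form the tree
$T_{p,q}$ with $(m_j,m_j+v_j)=m_{j+1}(p,q)$.

A decomposition into such trees is unique: the gluing vertices are the
centres lying on two exceptional curves whose successor lies on only one,
and $T_{p,q}$ records the steps of Euclid's algorithm for $(p,q)$. It
follows that $m_j=m_{j+1}p_j$, that $v_1=m_2q_1$, and that
$v_j=m_{j+1}(q_j-p_j)$ for $j\geq2$. By Lemma~\ref{l:matrix},
$\gamma_j=p_{j-1}\gamma_{j-1}+v_j$ for $j\geq2$. Thus
$\gamma_j=m_{j+1}\qb_j$ by induction, $[m_j,\gamma_j]=m_j\qb_j$, and
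Theorem~\ref{th:resolution} gives the result.
\end{proof}

\section{The proof of Proposition~\ref{p:tree}}\label{s:tree}

Let $E_1,\ldots,E_r$ be the components of $\mu^*C$ with
$\xi e(E_i)\in\ZZ$, listed by non-decreasing distance from the root. They
are all exceptional, because $e(\Ct)=1$ and $0<\xi<1$. Set
\[
  L_i=K_\mu-\floor{\xi\mu^*C}+E_1+\cdots+E_i .
\]
Then $\mu_*\Oo_Y(L_0)=\Jj(\xi C)$ and
$\mu_*\Oo_Y(L_r)=\Jj((\xi-\varepsilon)C)$. Let $s_i\geq0$ be the sum of
the numbers $\fpart{\xi e(E')}$ over the children $E'$ of $E_i$.

\medskip
\emph{Claim.} $L_i\cdot E_i=\floor{s_i}-1$.
\medskip

We have $(K_\mu+E_i)\cdot E_i=-2$ by adjunction, and $\mu^*C\cdot E_i=0$.
Therefore
\[
  L_i\cdot E_i=-2+\big(\fpart{\xi\mu^*C}+E_1+\cdots+E_{i-1}\big)\cdot E_i .
\]
Look at the coefficients of the divisor in parentheses. That of $E_i$ is
$0$. Those of its children add up to $s_i$, since no child comes before
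$E_i$ in the list. That of its parent $E''$ is a number $\theta\in(0,1]$:
it is $\fpart{\xi e(E'')}$ if $\xi e(E'')\notin\ZZ$, and it is $1$
otherwise, since $E''$ then comes before $E_i$. So
$L_i\cdot E_i=-2+s_i+\theta$. In particular $s_i+\theta$ is an integer in
the interval $(s_i,s_i+1]$. It must be $\floor{s_i}+1$, which proves the
claim.

We thus have exact sequences
\[
  0\longrightarrow\Oo_Y(L_{i-1})\longrightarrow\Oo_Y(L_i)
  \longrightarrow\Oo_{\PP^1}(\floor{s_i}-1)\longrightarrow0,
\]
in which the last sheaf has $h^0=\floor{s_i}$ and $h^1=0$. Starting from
(\ref{eq:vanishing}), they show inductively that $R^1\mu_*\Oo_Y(L_i)=0$
for every $i$. Hence they remain exact after applying $\mu_*$, and
\[
  d(\xi)=\sum_{i=1}^r\dim\frac{\mu_*\Oo_Y(L_i)_P}{\mu_*\Oo_Y(L_{i-1})_P}
  =\sum_{i=1}^r\floor{s_i}.
\]
This is the required formula. \qed

\begin{rem}
The same argument proves (\ref{eq:vanishing}) for $0<\xi\leq1$. We have
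just seen that vanishing at $\xi<1$ implies vanishing at
$\xi-\varepsilon$. This also holds for $\xi=1$. The only change is that
$E_1=\Ct$, and the first quotient then has no $R^1\mu_*$ because $\Ct$ is
finite over $X$. As $\floor{\xi\mu^*C}$ takes finitely many values on
$(0,1]$, it suffices to treat $\xi=1$. The divisor $\mu^*C$ is principal
near $\mu^{-1}(P)$, so we need $R^1\mu_*\Oo_Y(K_\mu)=0$. For a single
blow-up $\sigma$ with exceptional curve $E$, the sequence
$0\to\Oo\to\Oo(E)\to\Oo_{\PP^1}(-1)\to0$ gives $\sigma_*\Oo(E)=\Oo$ and
$R^1\sigma_*\Oo(E)=R^1\sigma_*\Oo=0$. The projection formula and the Leray
spectral sequence extend this to $\mu$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AADG}
M.~Alberich-Carrami\~nana, J.~\`Alvarez Montaner, F.~Dachs-Cadefau,
V.~Gonz\'alez-Alonso, Poincar\'e series of multiplier ideals in
two-dimensional local rings with rational singularities.
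\emph{Adv. Math.} 304 (2017); arXiv:1412.3607.

\bibitem{Bu}
N.~Budur, On Hodge spectrum and multiplier ideals.
\emph{Math. Ann.} 327 (2003), 257--270.

\bibitem{ELSV}
L.~Ein, R.~Lazarsfeld, K.~E.~Smith, D.~Varolin, Jumping coefficients of
multiplier ideals. \emph{Duke Math. J.} 123 (2004), 469--506.

\bibitem{GM}
C.~Galindo, F.~Monserrat, The Poincar\'e series of multiplier ideals of a
simple complete ideal in a local ring of a smooth surface.
\emph{Adv. Math.} 225 (2010); arXiv:0806.0231.

\bibitem{GGGR}
P.~D.~Gonz\'alez P\'erez, M.~Gonz\'alez Villa, C.~R.~Guzm\'an Dur\'an,
M.~Robredo Buces, Multiplier ideals of plane curve singularities via
Newton polygons. arXiv:2109.13294.

\bibitem{HJ}
E.~Hyry, T.~J\"arvilehto, A formula for jumping numbers in a
two-dimensional regular local ring. arXiv:1809.08845.

\bibitem{Ja}
T.~J\"arvilehto, Jumping numbers of a simple complete ideal in a
two-dimensional regular local ring. \emph{Mem. Amer. Math. Soc.} 214
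(2011); arXiv:math/0611587.

\bibitem{Lau}
H.~B.~Laufer, On rational singularities. \emph{Amer. J. Math.} 94 (1972),
597--608.

\bibitem{La}
R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry II}. Springer, 2004.

\bibitem{LS}
L\^e V\u{a}n Th\`anh, J.~H.~M.~Steenbrink, Le spectre d'une singularit\'e
d'un germe de courbe plane. \emph{Acta Math. Vietnam.} 14 (1989), 87--94.

\bibitem{Na}
D.~Naie, Jumping numbers of a unibranch curve on a smooth surface.
\emph{Manuscripta Math.} 128 (2009), 33--49. Statements are numbered as in
arXiv:0806.0592.

\bibitem{Sa}
M.~Saito, Exponents of an irreducible plane curve singularity.
arXiv:math/0009133.

\bibitem{ST}
K.~E.~Smith, H.~M.~Thompson, Irrelevant exceptional divisors for curves on
a smooth surface. In \emph{Algebra, Geometry and their Interactions},
Contemp. Math. 448, Amer. Math. Soc., 2007.

\bibitem{Tu}
K.~Tucker, \emph{Jumping Numbers and Multiplier Ideals on Algebraic
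Surfaces}. Ph.D. thesis, University of Michigan, 2010.

\bibitem{Wa}
C.~T.~C.~Wall, \emph{Singular Points of Plane Curves}. Cambridge
University Press, 2004.

\bibitem{Zh}
M.~Zhang, Multiplier ideals of analytically irreducible plane curves.
arXiv:1907.06281.

\end{thebibliography}

\end{document}
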